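\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{Im}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title{Jacobians isogenous to Prym varieties with polarization (1,1,2,2) and the Frahm--Manakov top on $so(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The genus 6 spectral curve of the Frahm--Manakov top on $so(5)$ is a double covering of a genus 2 curve. Its Prym variety is related by isogenies of degree 4 to thirty principally polarized fourfolds. We show that each of them is a Jacobian if and only if one explicit equation holds, and in that case we write down the genus 4 curve. This extends to dimension 4 the description given by Enolski and Fedorov for polarization (1,2).

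We also prove that for very general parameters the Prym variety is not isogenous, in any degree, to a Jacobian or to a product of Jacobians. This disproves a conjecture of the same authors. The same holds on $so(n)$ for every $n\ge5$. The proof rests on a theorem about Abelian varieties with imaginary quadratic multiplication. An exact example is included.
\end{abstract}

\section{Introduction}

Many algebraic integrable systems are linearized on Prym varieties, whereas a classical separation of variables leads to a Jacobian. To pass from one picture to the other, one needs a curve whose Jacobian is isogenous to the Prym variety.

For the Clebsch system and the Frahm--Manakov top on $so(4)$ the spectral curve is
\begin{equation}\label{master}
 w^2=g(x)+h\sqrt{\Phi(x)},
\end{equation}
with $\deg g=2$ and $\deg\Phi=3$ or $4$. The involution $\sigma:w\mapsto-w$ has a Prym surface with polarization (1,2). Building on work of K\"otter, Haine, Horozov, Adler and van Moerbeke, Enolski and Fedorov \cite{EF} found the six genus 2 curves whose Jacobians are related to this surface by isogenies of degree 2. The curves are labelled by the partitions into pairs of the roots of $\psi=g^2-h^2\Phi$ and of $\Phi$. More general coverings of an elliptic curve by a genus 3 curve have since been treated in \cite{FGN,RR,CMS}, and Prym threefolds of genus 4 curves in \cite{BS}. In these dimensions every Abelian variety is isogenous to a product of Jacobians, so only the equations of the curves are in question.

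This changes for the top on $so(5)$. Its spectral curve has genus 6 and is written in \cite[Section 7]{EF} as
\begin{equation}\label{S}
 S:\quad w^2=g(x)+h\sqrt{\Phi(x)},\qquad \Phi=(x-a_1)\cdots(x-a_5),
\end{equation}
where $g$ is a monic cubic and $h\neq0$. The variety $\Prym(S,\sigma)$ has dimension 4 and polarization (1,1,2,2). Enolski and Fedorov asked whether some of the principally polarized varieties isogenous to it are Jacobians, and how to describe the genus 4 curves. They conjectured a positive answer to the first question. Marcucci and Pirola \cite{MP} had proved that a very general Prym variety of dimension at least 4 is not isogenous to a Jacobian. However, double coverings of genus 2 curves with six branch points have 9 moduli, while the curves \eqref{S} have only 7, so that theorem does not apply to them.
\medskip

In this paper we answer both questions (Theorem \ref{main}). The six Jacobians of \cite{EF} are replaced by thirty principally polarized fourfolds, again labelled by partitions into pairs. To each partition we attach three cubics $f_1,f_2,f_3$ by interpolation at the branch points. If the base curve is $y^2=\Phi$, the fourfold is a Jacobian exactly when
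$$
 \Phi+f_1f_2+f_2f_3+f_3f_1=0 .
$$
This is a single scalar condition, and when it holds we give the genus 4 curve. On the other hand, for very general $a_1,\dots,a_5$ and \emph{every} $g$, only countably many values of $h$ give a Prym variety isogenous to a Jacobian. So the conjecture is false.

The last statement comes from the limit $h\to\infty$, where the Prym variety acquires multiplication by $\QQ(i)$ of signature $(3,1)$. We show that a very general Abelian fourfold of this kind is not isogenous to a Jacobian, and likewise for every imaginary quadratic field except $\QQ(\sqrt{-3})$ (Theorem \ref{ball}). Unitary families of large genus were excluded from the Jacobian locus by numerical inequalities in \cite{CLZ}; see also \cite{CO}. Such a criterion cannot apply here, because the genus 4 curves $w^3=(x-a_1)\cdots(x-a_6)$ give a family with the same numerical data over $\QQ(\sqrt{-3})$.

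Finally, we show that the phenomenon described in \cite{EF} does not reappear in higher degrees. It fails for the very general top on $so(n)$, $n\ge5$, and for the very general curve \eqref{master} with $\deg g=m\ge3$ and $\deg\Phi=2m-1$ or $2m$ (Theorem \ref{higher}).

Our explicit formulas apply the trigonal construction of Recillas \cite{Re} to the nodal coverings of Beauville \cite{Be}, following \cite{Do,DL}. Gluing branch points in pairs is also the starting point of \cite{RR}, and the trigonal construction with two branch points is studied in \cite{LO}. Testing an isogeny on the extension classes of a degeneration is an idea of Bardelli and Pirola \cite{BP}. Stable curves at a cusp were used for real multiplication in genus 4 by Bainbridge and M\"oller \cite{BM}.
\medskip

We work over $\CC$. \emph{Very general} means outside a countable union of proper closed analytic subsets. An Abelian variety is \emph{of Jacobian type} if it is isogenous to a product of one or more Jacobians, with no condition on polarizations.

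\section{Relevant integrable systems and their Prym varieties}\label{systems}

\paragraph{The Frahm--Manakov top on $so(n)$.}
Let $M\in so(n)$ be the angular momentum and $A$ the constant diagonal matrix of Manakov's Lax pair. The spectral curve is the plane curve $\det(zM+\lambda A-\mu{\bf 1})=0$. Since $M$ is skew-symmetric, its equation has the form
\begin{equation}\label{plane}
 F_n(\lambda,\mu,z)=0,\qquad \deg F_n=n,\qquad F_n(\lambda,\mu,-z)=F_n(\lambda,\mu,z).
\end{equation}
The $\lfloor n^2/4\rfloor$ coefficients which involve $M$ are independent first integrals \cite{MF}. Hence a general curve \eqref{plane} is a spectral curve. The flow is linearized on the Prym variety of $\sigma:z\mapsto-z$ \cite{Ha,Pa}. We treat the models \eqref{S} and \eqref{plane} separately and do not use the relation between them.

\paragraph{Specialization.}
The following principle is standard.

\begin{lemma}\label{spec}
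In an algebraic family of Abelian varieties over an irreducible base, either the very general fibre is not of Jacobian type, or every fibre is. In the second case, the Abelian part of any semi-Abelian limit of the family along a curve is of Jacobian type.
\end{lemma}

\noindent{\it Proof.} A very general fibre is obtained from the geometric generic fibre by an isomorphism of ground fields. So if the first alternative fails, the generic fibre is isogenous to a product of Jacobians over a finite extension of the function field. At any discrete valuation, after a further extension, a Jacobian has semi-Abelian reduction. The Abelian part of the reduction is the product of the Jacobians of the normalized components of the stable model. An isogeny induces an isogeny of these Abelian parts. Every point of the base is the centre of a discrete valuation, which proves the first claim. The same argument over the curve proves the second. $\square$
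\medskip

In particular, when curves with involution tend to a nodal curve, the property passes to the Prym variety of its normalization.

\section{Dual (1,1,2,2)-Prym varieties and thirty isogenous fourfolds}\label{thirty}

Let $C\to\Gamma$ be a double covering of a genus 2 curve, branched at $Q_1,\dots,Q_6$. We use the same letters for the points of $C$ above them. The period lattice of $P=\Prym(C,\sigma)$ is the anti-invariant part $\Lambda$ of $H^1(C,\ZZ)\cong H_1(C,\ZZ)$. The intersection form $\langle\,,\rangle$ on $\Lambda$ has type (1,1,2,2).

Consider isogenies between $P$ and a principally polarized variety $A$ which pull one polarization back to a multiple of the other. An isogeny $A\to P$ with multiplier $k$ has degree $k^4/4$, and an isogeny $P\to A$ has degree $4k^4$. So the least degree is 4 in both directions. We call the isogenies of degree 4 \emph{minimal coverings} and \emph{minimal quotients} of $P$, respectively.

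\paragraph{Nodal models.}
Let $\nu=\{D_1,D_2,D_3\}$ be a partition of the branch points into pairs. Identifying the two points of each pair gives a covering $C_\nu\to\Gamma_\nu$ of nodal curves, where $\Gamma_\nu$ has arithmetic genus 5. The fixed points of $\sigma$ on $C_\nu$ are the nodes, and $\sigma$ preserves their branches. By \cite[Section 3]{Be},
$$
 A_\nu=\Prym(C_\nu,\sigma)
$$
is an Abelian fourfold, and the polarization of $P$ pulls back to twice a principal polarization on $A_\nu$.

\begin{proposition}\label{fifteen}
The minimal coverings of $P$ are exactly the fifteen isogenies $A_\nu\to P$.
\end{proposition}

\noindent{\it Proof.} A minimal covering is a sublattice $\Lambda'\subset\Lambda$ on which $\frac12\langle\,,\rangle$ is unimodular. The dual lattices satisfy $\Lambda^\vee\subset\Lambda'^\vee=\frac12\Lambda'$. Hence the lattices $\Lambda'$ are the preimages of the Lagrangian planes in the symplectic space $\Lambda/2\Lambda^\vee\cong(\ZZ/2)^4$.

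For a path $\gamma$ on $C$ from $Q_a$ to $Q_b$, put $\delta_{ab}=\gamma-\sigma\gamma\in\Lambda$. Away from the fixed points of $\sigma$, the intersections of two such cycles come in pairs. Therefore
$$
 \langle\delta_{ab},\delta_{cd}\rangle\equiv\#(\{a,b\}\cap\{c,d\})\pmod 2 .
$$
It follows that the $\delta_{ab}$ represent the fifteen nonzero vectors of $\Lambda/2\Lambda^\vee$, and that the Lagrangian planes correspond to the partitions $\nu$.

For each pair of $\nu$, the path $\gamma$ becomes a loop on $C_\nu$. These three loops complete a basis of $H_1(C,\ZZ)$ to one of $H_1(C_\nu,\ZZ)$. An anti-invariant extension of $\xi\in\Lambda$ to $C_\nu$ must take the value $\frac12\xi(\delta_{ab})$ on $\gamma$. Thus the lattice of $A_\nu$ consists of those $\xi$ which are even on the three cycles $\delta_{ab}$ of $\nu$. This is the preimage of the corresponding Lagrangian plane. $\square$

\paragraph{The dual curve.}
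Now let $C=S$. Assume that $\Phi\psi$ has no multiple root, where $\psi=g^2-h^2\Phi$. The branch points on $y^2=\Phi$ are
\begin{equation}\label{brS}
 (s_a,\,-g(s_a)/h),\qquad \psi(s_a)=0,\quad a=1,\dots,6 .
\end{equation}
Put $W=(w_++w_-)/\sqrt2$, where $w_\pm^2=g\pm h\sqrt\Phi$. This gives the curve bigonally related to $S$,
\begin{equation}\label{K}
 K:\quad W^2=g(x)+Y,\qquad Y^2=\psi(x).
\end{equation}
It is a double covering of the genus 2 curve $Y^2=\psi$, branched at
\begin{equation}\label{brK}
 (a_j,\,-g(a_j)),\quad j=1,\dots,5,\qquad\text{and at the point } x=\infty,\ Y/g=1 .
\end{equation}
By the theorem of Pantazis (\cite{Pa}, see also \cite[Section 1]{FNS}), the Prym varieties of $S$ and $K$ are dual as polarized varieties. Duality exchanges minimal quotients and minimal coverings. So the minimal quotients of $\Prym(S,\sigma)$ are the fifteen varieties $A_\nu$ built from $K$. Together with Proposition \ref{fifteen}, this gives thirty principally polarized fourfolds.

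\section{The genus 4 curves in an algebraic form}\label{algebraic}

Let $\Gamma$ be the genus 2 curve $y^2=\Phi(x)$, and write $C$ as $w^2=u$ with $u\in\CC(\Gamma)$. Assume that the six branch points have distinct images in $\PP^1=\{x\}$. We regard $\Phi$ as a binary sextic and give $y$ weight 3, so that $x=\infty$ needs no special treatment.

For a partition $\nu=\{D_1,D_2,D_3\}$, let $\psi_i$ be a quadratic vanishing at $x(D_i)$. Define cubics $f_1,f_2,f_3$, each by four interpolation conditions:
\begin{equation}\label{interp}
 f_k=y\ \text{ on } D_i,\qquad f_k=-y\ \text{ on } D_j,
\end{equation}
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. On $D_1$ we have $f_3=y=-f_2$, so $f_1f_2+f_2f_3+f_3f_1=-y^2$ there. The same holds on $D_2$ and $D_3$. Hence
\begin{equation}\label{kappa}
 \Phi+f_1f_2+f_2f_3+f_3f_1=\kappa_\nu\,\psi_1\psi_2\psi_3
\end{equation}
for a constant $\kappa_\nu$.

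\begin{lemma}\label{trig}
There is a map $t:\Gamma\to\PP^1$ of degree 3 which is constant on each $D_i$ if and only if $\kappa_\nu=0$. In that case such a map is defined by
\begin{equation}\label{R}
 R(x,t):=f_1t^2+f_2+f_3(1+t)^2=0,\qquad y=f_1t+f_3(1+t).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $H_1,H_2,H_3$ be any cubics with $\Phi=-(H_1H_2+H_2H_3+H_3H_1)$. The polynomial $R_H=H_1t^2+H_2+H_3(1+t)^2$ has discriminant $4\Phi$ in $t$. So $R_H=0$ is a smooth model of $\Gamma$ in $\PP^1\times\PP^1$, with $y=\frac12\partial_tR_H$, and $t$ has degree 3. The fibres over $t=0,\infty,-1$ are given, respectively, by
$$
 y=H_3=-H_2,\qquad y=H_1=-H_3,\qquad y=H_2=-H_1 .
$$
They contain $D_1,D_2,D_3$ if and only if $H_k=f_k$ for all $k$. This proves that $\kappa_\nu=0$ is sufficient.

Conversely, let $t$ be given. A fibre cannot contain two pairs, so we may assume that $t$ takes the values $0,\infty,-1$ on $D_1,D_2,D_3$. Since 2 and 3 are coprime, $(x,t)$ maps $\Gamma$ birationally onto a curve of degree 3 in $x$ and 2 in $t$. This curve has arithmetic genus 2 and is therefore smooth. Write its equation as $R_H=0$. The discriminant is a nonzero multiple of $\Phi$, and after scaling $R_H$ we have $y=\frac12\partial_tR_H$. By the first part $H_k=f_k$, so $\kappa_\nu=0$. $\square$

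\begin{theorem}[Main]\label{main}
1) Let $C\to\Gamma$ be any double covering of a genus 2 curve, branched at six points with distinct $x$-coordinates. The principally polarized fourfold $A_\nu$ is the Jacobian of a smooth curve if and only if $\kappa_\nu=0$. If $\kappa_\nu\ne0$, it is not a polarized product of Jacobians either.
\medskip

2) Suppose that $\kappa_\nu=0$. Let $(x_l,y_l)$, $l=1,2,3$, be the solutions of \eqref{R} for given $t$, and put
$$
 \prod_{l=1}^3\bigl(U-u(x_l,y_l)\bigr)=U^3-e_1(t)U^2+e_2(t)U-e_3(t).
$$
Then $e_3=\rho^2$ for a rational function $\rho(t)$. As a polarized variety, $A_\nu$ is the Jacobian of the genus 4 curve with plane model
\begin{equation}\label{X}
 X_\nu:\quad \bigl(Z^2-e_1(t)\bigr)^2=4e_2(t)+8\rho(t)Z .
\end{equation}

3) Let $S$ be the curve \eqref{S}, and assume that $\Phi\psi$ has no multiple root. Then $\Prym(S,\sigma)$ has exactly fifteen minimal coverings and fifteen minimal quotients. All the Jacobians among them are given by items 1) and 2). For the coverings one takes $u=g+hy$ on $y^2=\Phi$ and the points \eqref{brS}. For the quotients one takes $u=g+Y$ on $Y^2=\psi$ and the points \eqref{brK}.
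\medskip

4) Let $a_1,\dots,a_5$ be very general and let $g$ be any monic cubic. For all but countably many $h$, the variety $\Prym(S,\sigma)$ is not isogenous to a Jacobian or to a product of Jacobians.
\end{theorem}

\paragraph{Remark.} The condition $\kappa_\nu=0$ can be satisfied within the family \eqref{S}, as Appendix B shows. It therefore defines a hypersurface in the space of parameters, so exceptions to item 4) cannot be ruled out for all parameters.
\medskip

\noindent{\it Proof of Theorem} \ref{main}.
1) Sufficiency is part of item 2). For necessity, suppose that $A_\nu$ is a Jacobian or a polarized product of Jacobians. Such fourfolds form the zero locus of the Schottky modular form, which has weight 8 \cite{Ig}.

We first determine the zeros of this form on the moduli stack $\mathcal R_5$ of unramified double coverings of smooth genus 5 curves. (For the fibre of the Prym map over a generic Jacobian, compare \cite[(5.14)]{Do}.) The Prym map $\mathcal R_5\to\mathcal A_4$ is dominant \cite{Be}, so the zeros form a divisor $\mathcal D$. Let $\lambda$ be the Hodge class of the base curves. By Mumford's relation $12\lambda=\kappa_1$, the Hodge class of the covering curves is $2\lambda$ in the rational Picard group. The Hodge class of the Prym varieties is thus $\lambda$, and $\mathcal D$ has class $8\lambda$.

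The trigonal divisor of $\mathcal M_5$ also has class $8\lambda$ \cite{HM}. Its preimage $\mathcal T\subset\mathcal R_5$ is reduced, and it lies in $\mathcal D$ by \cite{Re}. So the direct image of $\mathcal D-\mathcal T$ on $\mathcal M_5$ is effective, and a multiple of it is the divisor of a regular function. Regular functions on $\mathcal M_5$ are constant, because its Satake compactification has boundary of codimension at least 2. Hence $\mathcal D=\mathcal T$.

The covering $C_\nu\to\Gamma_\nu$ has a smooth 12-dimensional deformation space, on which the Prym map is holomorphic \cite[Section 6]{Be}. The singular coverings form three hypersurfaces in it. The general point of each comes from a covering of a genus 4 curve with two branch points, and the Prym varieties of these dominate $\mathcal A_4$ \cite[Section 1.1]{FNS}. So the Schottky form does not vanish identically on any of the three. Its zero locus has pure codimension one, and therefore smooth coverings are dense in it. We conclude that $\Gamma_\nu$ is a limit of smooth trigonal curves.

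The curve $\Gamma_\nu$ is integral. By properness of the compactified Jacobian \cite{AK} and semicontinuity, it carries a torsion-free sheaf of rank 1 and degree 3 with two independent sections. The subsheaf they generate is the direct image of a globally generated line bundle on the normalization of some $j$ nodes, of degree $d\le3-j$. We obtain a map $\Gamma\to\PP^1$ of degree $d\ge2$ which is constant on $3-j\ge2$ of the pairs. If $d=2$, this map is $x$ up to a M\"obius transformation, contrary to the hypothesis. Hence $d=3$ and $j=0$, and Lemma \ref{trig} gives $\kappa_\nu=0$.
\medskip

2) The map $t$ of Lemma \ref{trig} descends to $\Gamma_\nu$. We use the trigonal construction for Beauville's coverings (\cite[Section 2.4]{Do}, \cite[Section 3]{DL}). It states that the eight liftings to $C_\nu$ of a fibre of $t$ sweep out two isomorphic 4-sheeted coverings of $\PP^1$, and that the Jacobian of the smooth model of either one is $A_\nu$ with its principal polarization. Two liftings belong to the same covering when they differ at an even number of points.

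The function $u$ has odd order exactly at the points $Q_a$, and every fibre of $t$ contains none or two of them. So the norm $e_3$ has an even divisor, and $e_3=\rho^2$. A lifting of a fibre is a choice of roots $w_l=\sqrt{u(x_l,y_l)}$, and one of the two coverings is defined by $w_1w_2w_3=\rho$. Put $Z=w_1+w_2+w_3$. Then
$$
 (Z^2-e_1)^2=4(w_1w_2+w_2w_3+w_3w_1)^2=4(e_2+2\rho Z),
$$
which is \eqref{X}.

It remains to check that $Z$ separates the four sheets. The differences of its values are $2(\pm w_k\pm w_l)$, $k\ne l$. One of them vanishes identically only if $u\in\CC(t)$, since a cubic extension has no intermediate field. In that case the fibre $t=0$ would contain no branch point or an odd number of them. But it contains exactly two.
\medskip

3) This follows from Section \ref{thirty}, since the points \eqref{brS} have distinct $x$-coordinates, and so do the points \eqref{brK}.
\medskip

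4) Put $\varepsilon=1/h$ and rescale $w$, so that $S$ becomes $w^2=\varepsilon g+y$. The branch divisor is the zero divisor of $\varepsilon g+y$, viewed as a section of $\mathcal O_\Gamma(6\infty)$. At $\varepsilon=0$ it consists of the six Weierstrass points. So the Prym varieties form a family over a Zariski open part of the $\varepsilon$-line which contains $0$. The fibre at $0$ is the Prym variety of $w^4=\Phi(x)$. It is not of Jacobian type, by Proposition \ref{cyclic} below. Lemma \ref{spec} completes the proof. $\square$

\section{The limit case $h\to\infty$}\label{limit}

Let $\FF\subset\CC$ be an imaginary quadratic field. Let $V$ be an $\FF$-vector space of dimension $n+1$, with a nondegenerate rational alternating form $E$ such that $E(a\xi,\eta)=E(\xi,\bar a\eta)$. Denote by $V^+$ the space of $\FF$-linear maps $V\to\CC$. The form $E$ induces on $V^+$ the Hermitian form of the Riemann relations, and we assume that its signature is $(n,1)$.

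The positive hyperplanes $H\subset V^+$ form an $n$-dimensional ball $\mathbb B$. Each $H$ defines, up to isogeny, an Abelian variety $A_H$ with $H_1(A_H,\QQ)=V$, whose space of holomorphic differentials is $H\oplus\overline{H^\perp}$.

\begin{theorem}\label{ball}
Let $n\ge4$, or let $n=3$ and $\FF\ne\QQ(\sqrt{-3})$. For very general $H\in\mathbb B$, the variety $A_H$ is not of Jacobian type.
\end{theorem}

This has the following consequence for the limit curves.

\begin{proposition}\label{cyclic}
For a very general polynomial $\Phi$ of degree $5$, $6$, $7$ or $8$, the Prym variety of $w^4=\Phi(x)$ with respect to $w\mapsto-w$ is not of Jacobian type.
\end{proposition}

\noindent{\it Proof.} The automorphism $w\mapsto iw$ gives multiplication by $\QQ(i)$. The local exponents of the covering are $1/4$ at the roots of $\Phi$ and, in the four cases, $3/4$, $1/2$, $1/4$, $0$ at infinity. Their sum is 2, and there are $N=6,7,8,8$ branch points. By \cite[Sections 2, 3]{DM}, the signature is then $(N-3,1)$, and the period map from configurations of branch points to $\mathbb B$ is a local isomorphism. Now apply Theorem \ref{ball}. $\square$

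\subsection{Differences of points on a genus 2 curve}

For distinct points $p_1,q_1,p_2,q_2$ of a curve with Green function $\mathcal G$, put
\begin{equation}\label{neron}
 \mathcal N=\mathcal G(p_1,p_2)+\mathcal G(q_1,q_2)-\mathcal G(p_1,q_2)-\mathcal G(q_1,p_2).
\end{equation}
Here $\mathcal G$ is real analytic off the diagonal, and $\mathcal G(p,q)=\log|p-q|+O(1)$ near it.

\begin{lemma}\label{genus2}
Let $X$ be a genus 2 curve, with Jacobian $J=\CC^2/L$. Assume that scalar multiplication by $\FF$ preserves $L\otimes\QQ$. Let $\alpha_1,\alpha_2$ be a basis of $\FF$ over $\QQ$, let $c_1,c_2\in J$, and put $z_j(e)=\alpha_je+c_j\in J$ for $e\in\CC^2$.

1) The set of $e$ such that $z_1(e)=p-q_1$ and $z_2(e)=p-q_2$ for some $p,q_1,q_2\in X$ has measure zero. It contains a point at which $z_1\ne0$ and $z_2\ne0$.

2) The set of $e$ such that $z_j(e)=p_j-q_j$, $j=1,2$, for four distinct points with $\mathcal N=0$ has measure zero.
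\end{lemma}

\noindent{\it Proof.} Write $\bar p$ for the hyperelliptic conjugate of $p$. Over $J\setminus\{0\}$, the map $(p,q)\mapsto p-q$ is a double covering with involution $(p,q)\mapsto(\bar q,\bar p)$. It is branched along the curve $\Delta=\{p-\bar p\}$. The map $p\mapsto p-\bar p$ is an immersion and identifies only the six Weierstrass points. So $0$ is the only singular point of $\Delta$.

1) The image of $e\mapsto(\alpha_1e,\alpha_2e)$ is an Abelian surface $B\subset J\times J$, and $(z_1,z_2)$ is a covering map onto a translate $B'$ of $B$. The points $(p-q_1,p-q_2)$ form a divisor $D\subset J\times J$. Consider the induced map $X^3\to(J\times J)/B$. If $\omega$ is the vector of holomorphic differentials on $X$, the partial derivatives of this map are
$$
 (\alpha_2-\alpha_1)\,\omega(p),\qquad -\alpha_2\,\omega(q_1),\qquad \alpha_1\,\omega(q_2).
$$
They span $\CC^2$ except on the curve where $p,q_1,q_2$ have the same canonical image. So the map is surjective, and its fibres have dimension at most 1. Thus $D\cap B'$ is nonempty and has dimension at most 1. As $D$ is a divisor, the dimension is exactly 1. Only finitely many points of $B'$ have a zero component, and both claims follow.

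2) Let $U\subset\CC^2$ be the set where $z_1\ne0$ and $z_2\ne0$. The tuples $(e,p_1,q_1,p_2,q_2)$ with $e\in U$ and $z_j(e)=p_j-q_j$ form a surface $\Sigma$. It is the fibre product of two double coverings of $U$, branched along $z_1^{-1}(\Delta)$ and $z_2^{-1}(\Delta)$.

These two curves are different. Otherwise their singular sets in $\CC^2$, namely $z_1^{-1}(0)$ and $z_2^{-1}(0)$, would coincide. Then $\beta=\alpha_2/\alpha_1$ would satisfy $\beta L=L$. So $|\beta|=1$, and $\beta$ would be an automorphism of the polarized variety $J$. By the Torelli theorem it would come from an automorphism of $X$ acting trivially on the canonical image $\PP^1$. This gives $\beta=\pm1$, a contradiction.

Hence $\Sigma$ is irreducible. Its smooth points at which $p_1,q_1,p_2,q_2$ are distinct form a connected dense manifold, on which $\mathcal N$ is real analytic. By item 1), $\Sigma$ has a point with $p_1=p_2$. At this point $p_1\ne q_2$ and $q_1\ne p_2$, so $\mathcal N\to-\infty$ near it. Therefore $\mathcal N$ is not identically zero, and its zero set has measure zero. $\square$

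\subsection{Proof of Theorem \ref{ball}}

Suppose that the theorem is false. A very general $A_H$ has endomorphism algebra $\FF$ \cite{Sh}, so all its polarizations are multiples of $E$. There are countably many lattices $\Lambda\subset V$ on which a positive multiple of $E$ is unimodular. Each gives a holomorphic map $\mathbb B\to\mathcal A_{n+1}$, and polarized products of Jacobians form a closed subvariety of $\mathcal A_{n+1}$. So for some $\Lambda$ the whole ball is mapped into this subvariety. We fix such a $\Lambda$.

\paragraph{Coordinates at a cusp.}
An indefinite Hermitian form over $\FF$ of rank at least 3 is isotropic. Let $W\subset V$ be an isotropic $\FF$-line. The annihilator $\Ann W\subset V^+$ is positive semidefinite, with kernel the line $\Ann W^\perp$. In particular it does not contain the negative line $H^\perp$. Hence the holomorphic differentials with zero periods on $W$ form the space $\Pi=H\cap\Ann W$, which is a complement to $\Ann W^\perp$ in $\Ann W$.

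Such a complement amounts to an $\FF$-linear period map
$$
 z:\ V/W\longrightarrow (W^\perp/W)\otimes_\FF\CC\cong\CC^{n-1}
$$
which is the natural inclusion on $W^\perp/W$. It is determined by its value $e\in\CC^{n-1}$ on one fixed vector outside $W^\perp$, and every $e$ occurs. Let $\alpha:V/W^\perp\to\FF$ be the $\FF$-linear isomorphism equal to 1 on that vector. We record three facts.

\begin{itemize}
\item[(a)] The periods of $\Pi$ on $W^\perp/W$ do not depend on $H$. They define a fixed principally polarized variety $J_0$ of dimension $n-1$, and $\FF$ acts on its tangent space by scalars.
\item[(b)] For $\gamma\in\Lambda/(\Lambda\cap W^\perp)$ we have $z(\gamma)=\alpha(\gamma)e+c(\gamma)$ in $J_0$, where $c(\gamma)$ does not depend on $H$.
\item[(c)] The squared Hodge norm of $V\otimes\mathbb R$ induces on the quotient $(V/W^\perp)\otimes\mathbb R$ a quadratic form $\mathcal Y$ proportional to $|\alpha|^2$. Indeed, $a\in\FF$ multiplies the Hodge norm by $|a|$.
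\end{itemize}

For fixed $e$, the positive hyperplanes containing $\Pi$ form a half-plane. The unitary transvections with centre $W$ act on it by real translations, and a nontrivial one preserves $\Lambda$. We obtain a map from a punctured disc to $\mathcal A_{n+1}$, whose monodromy logarithm has image $W$. This map extends to the Satake compactification, and so does the Torelli map on $\overline{\mathcal M}_{n+1}$ \cite{Na}. By properness, after a finite base change our Abelian varieties are the Jacobians of a family of stable curves $X_s$ over a disc, of compact type for $s\ne0$.

We use the description of such families in Appendix A. The dual graph $G$ of $X_0$ has $H_1(G,\ZZ)=\Lambda/(\Lambda\cap W^\perp)$, of rank 2. The Jacobians of the normalized components of positive genus are the indecomposable factors of $J_0$, so these curves do not depend on $e$. There are only countably many possibilities for $G$ and for the classes of its circuits. It is therefore enough to show that each possibility occurs only for a set of $e$ of measure zero.

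\paragraph{The three possible curves.}
By (b), for almost every $e$ the point $z(\gamma)$ has a nonzero component in every factor of $J_0$, for every $\gamma\ne0$. By (A1), every circuit of $G$ then passes through every vertex of positive genus. The corresponding component of $z(\gamma)$ is a difference of two points. Such differences fill at most a surface, so for almost every $e$ all genera are at most 2.

Vertices of genus 0 have valence at least 3. Thus $G$ has no vertex of valence 1, and it is a subdivision of a figure eight, a theta graph or a dumbbell. A dumbbell has disjoint circuits and is excluded. In the other two graphs a vertex of valence 2 would have positive genus and would miss a circuit, so there is none. The genera add up to $n-1\ge2$. Three cases remain.
\medskip

I) \emph{$X_0$ is a genus 2 curve with two pairs of points $p_j,q_j$ identified.} The two loops satisfy $z(\gamma_j)=p_j-q_j$. By (c), the ratio $\mathcal Y(\gamma_1,\gamma_2)/\mathcal Y(\gamma_1,\gamma_1)$ does not depend on $s$. By (A2), its numerator tends to $-\mathcal N/2\pi$ and its denominator to infinity. So the ratio is zero, and $\mathcal N=0$. Item 2) of Lemma \ref{genus2} applies.
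\medskip

II) \emph{$X_0$ consists of two smooth curves meeting at three points, and one of them has genus 2.} Let $p,q_1,q_2$ be the nodes on that curve. For two of the circuits, the components of $z(\gamma)$ in its Jacobian are $p-q_1$ and $p-q_2$. Item 1) of Lemma \ref{genus2} applies.
\medskip

III) \emph{$n=3$, and $X_0$ consists of elliptic curves $E_1=\CC/L_1$ and $E_2=\CC/L_2$, with $p_k\in E_1$ glued to $q_k\in E_2$, $k=1,2,3$.} Let $t_k(s)$ be the smoothing parameters of (A3), and let $m_1\le m_2\le m_3$ be their orders at $s=0$. By (a), the off-diagonal entry of $\tau_0$ is constant, so it equals its limit $0$. Then \eqref{off} gives
\begin{equation}\label{sumt}
 t_1+t_2+t_3=O(s^{2m_1}).
\end{equation}
In particular $m_1=m_2$.

Let $\gamma_{jk}$ be the circuit through the nodes $j$ and $k$, and put $\alpha_{jk}=\alpha(\gamma_{jk})$, so that $\alpha_{12}=\alpha_{13}-\alpha_{23}$. By (c) and \eqref{diag}, the numbers $|\alpha_{jk}|^2$ are proportional to $m_j+m_k$. Hence $\zeta=\alpha_{13}/\alpha_{23}\in\FF$ satisfies
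\begin{equation}\label{zeta}
 |\zeta|=1,\qquad |\zeta-1|^2=\frac{2m_1}{m_1+m_3}.
\end{equation}
If $m_3=m_1$, then $\zeta=e^{\pm\pi i/3}$ and $\FF=\QQ(\sqrt{-3})$, which is excluded. So $m_3>m_1$, and \eqref{sumt} gives $t_1/t_2\to-1$.

Since $|\zeta|=1$, the form $\mathcal Y$ takes the same value on $\gamma_{13}$ and $\gamma_{23}$ for all $s$. Subtracting the two instances of \eqref{diag} and letting $s\to0$, we obtain
\begin{equation}\label{green}
 \mathcal G_1(p_1-p_3)-\mathcal G_1(p_2-p_3)=\mathcal G_2(q_2-q_3)-\mathcal G_2(q_1-q_3).
\end{equation}
Write $e=(e',e'')$ according to $J_0=E_1\times E_2$. By (b), $p_j-p_3=\alpha_{j3}e'+c_j$ with constants $c_j$, while the right side of \eqref{green} depends only on $e''$.

Suppose that \eqref{green} holds on a set of positive measure. By real analyticity its left side is then constant in $e'$, so the logarithmic poles of its two terms coincide. These poles are translates of the lattices $\alpha_{13}^{-1}L_1$ and $\alpha_{23}^{-1}L_1$. Hence $\zeta L_1=L_1$, and $\zeta$ is a root of unity of order $1,2,3,4$ or $6$. This contradicts $0<|\zeta-1|<1$, which follows from \eqref{zeta}.
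\medskip

Thus $\CC^{n-1}$ is a countable union of sets of measure zero, which is absurd. $\square$

\section{Singular spectral curves and the higher degrees}

\begin{theorem}\label{higher}
1) Let $\deg g=m\ge2$ and $\deg\Phi\in\{2m-1,2m\}$. The Prym variety of a very general curve \eqref{master} is of Jacobian type if and only if $m=2$.

2) Let $n\ge3$. The Prym variety of a very general spectral curve \eqref{plane} of the top on $so(n)$ is of Jacobian type if and only if $n\le4$.
\end{theorem}

\noindent{\it Proof.} For $m=2$ and for $n\le4$ the Prym variety has dimension at most 2, so it is of Jacobian type.

1) Let $m\ge3$, and suppose that the very general Prym variety is of Jacobian type. Absorb $h$ into $\Phi$, and write $\deg\Phi=k+4j$ with $5\le k\le8$. Let $\Phi$ tend to $r^2\Phi_0$, where $r$ and $\Phi_0$ are general of degrees $2j$ and $k$. The limit curve has only nodes, lying over the roots of $r$. Its normalization is
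$$
 w^2=g+ry_0,\qquad y_0^2=\Phi_0 .
$$
By Lemma \ref{spec}, the Prym varieties of these curves are of Jacobian type.

Now let $(g,r)$ tend to $(0,q^2)$, with $q$ general of degree $j$. The limit $w^2=q^2y_0$ has nodes over the roots of $q$ and is smooth elsewhere. Indeed, for even $k$ the pole orders at infinity do not change, and for odd $k$ one simple branch point moves to infinity. The normalization is $(w/q)^4=\Phi_0$. A second application of Lemma \ref{spec} contradicts Proposition \ref{cyclic}.

2) For $n=5$ the family \eqref{plane} contains the smooth curves $\lambda z^4=\prod_{j=1}^5(\mu-a_j\lambda)$, that is, $w^4=\Phi(x)$. The claim follows from Proposition \ref{cyclic} and Lemma \ref{spec}. For $n>5$, let $F_n$ tend to $\ell(\lambda,\mu)F_{n-1}$, with $F_{n-1}$ very general and $\ell$ a general linear form. The line $\ell=0$ meets $F_{n-1}=0$ transversally, so the limit is nodal. The Prym variety of its normalization is that of $F_{n-1}=0$. We conclude by Lemma \ref{spec} and induction. $\square$

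\section{Conclusion and open problems}

The description in \cite{EF} by partitions of branch points extends to polarization (1,1,2,2), but each partition now gives a Jacobian only on the hypersurface $\kappa_\nu=0$. For the very general top on $so(n)$, $n\ge5$, no isogeny leads to a Jacobian. Hence no separation of variables can identify its invariant tori, up to isogeny, with Jacobians of curves. Separations on curves of higher genus are not excluded.

Two questions remain open. We do not know whether item 4) of Theorem \ref{main} has an analogue for every choice of distinct $a_1,\dots,a_5$, with $g$ and $h$ very general. Also, the least genus of a curve whose Jacobian maps onto a very general $\Prym(S,\sigma)$ is now known to be 5 or 6, and we do not know which.

\appendix

\section{Period matrices near a stable curve}

We collect the known asymptotics used in Section \ref{limit}. See \cite[Chapter III]{Fay} and \cite{Ya} for one node, and \cite{Na,HN} for arbitrary stable curves.

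Let $X_s$ be a family of stable curves over a disc, of compact type for $s\ne0$. Let $\Lambda$ be the period lattice of $\Jac(X_s)$, and let $W\subset\Lambda\otimes\QQ$ be the image of the monodromy logarithm, which is spanned by the vanishing cycles. Then $\Lambda/(\Lambda\cap W^\perp)=H_1(G,\ZZ)$, where $G$ is the dual graph of $X_0$. Choose a canonical basis whose first $\mathfrak a$-cycles span $\Lambda\cap W$, and write the Riemann matrix in blocks:
$$
 \tau=\begin{pmatrix}\tau_1&\mathcal Z^T\\ \mathcal Z&\tau_0\end{pmatrix},\qquad
 \mathcal Y=\im\tau_1-(\im\mathcal Z)^T(\im\tau_0)^{-1}\im\mathcal Z .
$$
The blocks $\mathcal Z$ and $\tau_0$ consist of periods of the differentials vanishing on $W$. In the notation of Section \ref{limit}, $\mathcal Z\gamma=z(\gamma)$, and $\mathcal Y$ is the matrix of the quotient Hodge norm on $H_1(G,\mathbb R)$. The following hold as $s\to0$.

\paragraph{(A1)} The block $\tau_0$ tends to a Riemann matrix of $\prod_v\Jac(X_v)$, where the $X_v$ are the normalized components of $X_0$. For a circuit $\gamma$, the vector $\mathcal Z\gamma$ tends to a point of this product. Its component in $\Jac(X_v)$ is $p-q$ if $\gamma$ enters $X_v$ at $q$ and leaves at $p$, and is $0$ if $\gamma$ misses $v$.

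\paragraph{(A2)} Let $X_0$ be irreducible with two nodes $p_j\sim q_j$ and corresponding loops $\gamma_j$. Then
$$
 \mathcal Y(\gamma_j,\gamma_j)\to\infty,\qquad 2\pi\,\mathcal Y(\gamma_1,\gamma_2)\to-\mathcal N,
$$
with $\mathcal N$ as in \eqref{neron}. Indeed, $2\pi i(\tau_1)_{12}$ tends to the integral from $q_2$ to $p_2$ of the normalized differential with residues $1,-1$ at $p_1,q_1$. The second term of $\mathcal Y$ replaces this differential by the one with imaginary periods, and the real part of the integral is then $\mathcal N$.

\paragraph{(A3)} Let $X_0=E_1\cup E_2$ be as in case III. Let $du$ and $dv$ be the normalized differentials on the two elliptic curves. Nearby curves are obtained by varying the pointed elliptic curves and gluing them by $(u-p_k)(v-q_k)=t_k$. The off-diagonal entry of $\tau_0$ is
\begin{equation}\label{off}
 -2\pi i\,(t_1+t_2+t_3)+O\bigl(\max_k|t_k|^2\bigr).
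\end{equation}
Let $\vartheta_l$ be the odd theta-function of $E_l$, divided by its derivative at $0$. For the circuit $\gamma=\gamma_{jk}$,
$$
 \bigl|\exp(2\pi i\,\gamma^T\tau_1\gamma)\bigr|
 =\frac{|t_jt_k|\,(1+o(1))}{|\vartheta_1(p_j-p_k)\,\vartheta_2(q_j-q_k)|^2}.
$$
Put $\mathcal G_l(u)=\log|\vartheta_l(u)|-\pi(\im u)^2/\im\tau_{E_l}$, where $\tau_{E_l}$ is the normalized period. This is an even real analytic function on $E_l\setminus\{0\}$ with a logarithmic pole at $0$. By (A1) and the definition of $\mathcal Y$,
\begin{equation}\label{diag}
 2\pi\,\mathcal Y(\gamma_{jk},\gamma_{jk})=-\log|t_jt_k|+2\mathcal G_1(p_j-p_k)+2\mathcal G_2(q_j-q_k)+o(1).
\end{equation}

\section{An exact example}

Take the curve $w^2=g+\sqrt\Phi$ with
$$
 g=-2x^3+x+1,\qquad \Phi=-8x^5-16x^4-16x^3-7x^2-2x+1 .
$$
It has the form \eqref{S} after rescaling $w$. The quintic $\Phi$ has distinct roots, as one sees modulo 5. Moreover
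$$
 g^2-\Phi=4(x^2+1)(x^2+x+1)(x^2+x),
$$
and $g$ is prime to this product. Let $\psi_1,\psi_2,\psi_3$ be the three factors, in this order. At the branch points $y=-g$, and \eqref{interp} gives
$$
 f_1=1-x,\qquad f_2=-2x^3-2x^2+x-1,\qquad f_3=-4x^2-3x-5 .
$$
Multiplying out, we find $f_1f_2+f_2f_3+f_3f_1=-\Phi$, so $\kappa_\nu=0$.

With $r=1+t$, the equation $R=0$ becomes
$$
 x^3+(2r^2+1)x^2+(2r^2-r)x+2r^2+r=0 .
$$
On this curve
$$
 u=g+y=(4r^2-4r+2)x^2+(4r^2-6r+2)x+4r^2-2r .
$$
The symmetric functions of the three values of $u$ are
\begin{gather*}
 e_1=16r^6-16r^5+20r^3,\qquad e_2=4r(r-1)(-4r^3+8r^2+5r-1),\\
 e_3=16r^2(r-1)^2 .
\end{gather*}
As a check, at $r=-1$ the cubic is $(x+1)^3$ and $u=4$, in agreement with $(e_1,e_2,e_3)=(12,48,64)$. Putting $Z=2z$ in \eqref{X}, we obtain the genus 4 curve
$$
 (z^2-4r^6+4r^5-5r^3)^2=r(r-1)(4z-4r^3+8r^2+5r-1).
$$
Its Jacobian is a 4-fold unramified covering of the Prym variety.

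\begin{thebibliography}{99}
\bibitem{AK} A. Altman, S. Kleiman, Compactifying the Picard scheme. {\it Adv. Math.} {\bf 35} (1980).
\bibitem{BM} M. Bainbridge, M. M\"oller, The locus of real multiplication and the Schottky locus. {\it J. Reine Angew. Math.} {\bf 686} (2014).
\bibitem{BP} F. Bardelli, G. P. Pirola, Curves of genus $g$ lying on a $g$-dimensional Jacobian variety. {\it Invent. Math.} {\bf 95} (1989).
\bibitem{Be} A. Beauville, Prym varieties and the Schottky problem. {\it Invent. Math.} {\bf 41} (1977).
\bibitem{BS} N. Bruin, E. C. Sert\"oz, Prym varieties of genus four curves. arXiv:1808.07881.
\bibitem{CLZ} K. Chen, X. Lu, K. Zuo, On the Oort conjecture for Shimura varieties of unitary and orthogonal types. arXiv:1410.5739.
\bibitem{CMS} A. Clingher, A. Malmendier, T. Shaska, On isogenies among certain abelian surfaces. arXiv:1901.09846.
\bibitem{DM} P. Deligne, G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy. {\it Publ. Math. IH\'ES} {\bf 63} (1986).
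\bibitem{Do} R. Donagi, The fibers of the Prym map. arXiv:alg-geom/9206008.
\bibitem{DL} R. Donagi, R. Livn\'e, The arithmetic-geometric mean and isogenies for curves of higher genus. arXiv:alg-geom/9712027.
\bibitem{EF} V. Z. Enolski, Yu. N. Fedorov, Algebraic description of Jacobians isogeneous to certain Prym varieties with polarization (1,2). arXiv:1411.6143.
\bibitem{Fay} J. Fay, {\it Theta Functions on Riemann Surfaces}. Lecture Notes in Math. 352, Springer, 1973.
\bibitem{FGN} Yu. N. Fedorov, L. C. Garc\'{\i}a-Naranjo, J. C. Naranjo, A shortcut to the Kovalevskaya curve. arXiv:1606.08331.
\bibitem{FNS} P. Frediani, J. C. Naranjo, I. Spelta, The fibres of the ramified Prym map. arXiv:2007.02068.
\bibitem{Ha} L. Haine, The algebraic complete integrability of geodesic flow on $SO(N)$. {\it Comm. Math. Phys.} {\bf 94} (1984).
\bibitem{HM} J. Harris, D. Mumford, On the Kodaira dimension of the moduli space of curves. {\it Invent. Math.} {\bf 67} (1982).
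\bibitem{HN} X. Hu, C. Norton, General variational formulas for Abelian differentials. {\it Int. Math. Res. Not.} (2020).
\bibitem{Ig} J. Igusa, On the irreducibility of Schottky's divisor. {\it J. Fac. Sci. Univ. Tokyo Sect. IA} {\bf 28} (1981).
\bibitem{LO} H. Lange, A. Ortega, The trigonal construction in the ramified case. arXiv:1902.00251.
\bibitem{MP} V. O. Marcucci, G. P. Pirola, Generic Torelli theorem for Prym varieties of ramified coverings. arXiv:1010.4483.
\bibitem{MF} A. S. Mishchenko, A. T. Fomenko, Euler equations on finite-dimensional Lie groups. {\it Math. USSR Izv.} {\bf 12} (1978).
\bibitem{Na} Y. Namikawa, {\it Toroidal Compactification of Siegel Spaces}. Lecture Notes in Math. 812, Springer, 1980.
\bibitem{Pa} S. Pantazis, Prym varieties and the geodesic flow on $SO(n)$. {\it Math. Ann.} {\bf 273} (1986).
\bibitem{Re} S. Recillas, Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves. {\it Bol. Soc. Mat. Mexicana} {\bf 19} (1974).
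\bibitem{RR} C. Ritzenthaler, M. Romagny, On the Prym variety of genus 3 covers of genus 1 curves. {\it \'Epijournal G\'eom. Alg\'ebrique} {\bf 2} (2018), Article 2.
\bibitem{Sh} G. Shimura, On analytic families of polarized abelian varieties and automorphic functions. {\it Ann. of Math.} {\bf 78} (1963).
\bibitem{Ya} A. Yamada, Precise variational formulas for abelian differentials. {\it Kodai Math. J.} {\bf 3} (1980).
\bibitem{CO} {\it On the Coleman--Oort conjecture}. Preprint, arXiv:2612.29287.
\end{thebibliography}

\end{document}
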